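\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\K}{\mathbb K}
\newcommand{\Lie}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\fX}{\mathfrak X}
\newcommand{\p}{\mathsf p}
\newcommand{\q}{\mathsf q}
\newcommand{\M}{\mathsf M}

\title{Nijenhuis operators with a non-cyclic unity and $F$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Antonov and Konyaev proved that a Nijenhuis operator with a cyclic unity is the multiplication by the Euler field of an $F$-manifold. We replace cyclicity by a necessary condition, called maximality, and find all constant Segre characteristics for which the conclusion remains true locally. They are those in which the sizes $k_1\ge\dots\ge k_r$ of the Jordan blocks of every eigenvalue satisfy $k_1\ge 2k_2$ or $k_2=\dots=k_r$. In the first case the multiplication can be chosen canonically and globally.

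We also determine when the multiplication is unique, and solve the existence problem when the Segre characteristic is prescribed at one point only. Up to dimension four, every Nijenhuis operator with a unity comes from an $F$-manifold near a generic point. In each higher dimension this is false.
\end{abstract}

\section{Introduction}

$F$-manifolds were introduced by Hertling and Manin \cite{hm}. On an $F$-manifold with unit $e$ and Euler field $E$, the operator $L=E\circ{}$ has zero Nijenhuis torsion \cite{al1}, which places these manifolds within the Nijenhuis geometry of Bolsinov, Konyaev and Matveev \cite{bkm1}. This operator also satisfies
\begin{equation}\label{unity}
\Lie_eL=\Id .
\end{equation}
A Nijenhuis operator together with a solution $e$ of \eqref{unity} is called a \emph{Nijenhuis operator with a unity}. The main theorem of Antonov and Konyaev \cite[Theorem 3.1]{ak} is a converse: if $e,Le,\dots,L^{n-1}e$ is a frame, then $(L,e)$ comes from an $F$-manifold. The $F$-manifolds so obtained are exactly the regular ones of David and Hertling \cite{dh}.

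Related later work treats eventual identities on regular $F$-manifolds \cite{ps}, cyclic $F$-manifolds \cite{al2}, and the realisation of $\gl$-regular Haantjes operators as multiplication operators \cite{bkm2,al3}. In all of it the operator has a cyclic vector, and so determines the only possible product. Non-regular $F$-manifolds are plentiful (see \cite{h,hmt}, and \cite{bh} for dimension three), but for them $(L,e)$ prescribes only a part of the product. The rest has to be found from an overdetermined system of nonlinear equations.

We determine how far the theorem of \cite{ak} extends. The results are the following.
\begin{itemize}
\item A complete list of the constant Segre characteristics for which the product always exists locally, and of those for which it is moreover unique (Theorem \ref{main}).
\item A global existence theorem which contains that of \cite{ak} and allows several Jordan blocks per eigenvalue, as well as singular points (Theorem \ref{global}).
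\item The exact range of dimensions, $n\le4$, in which no hypothesis is needed at generic points (Theorem \ref{dim}).
\item A complete list of the Segre characteristics at a single point which guarantee that the product exists (Theorem \ref{point}).
\end{itemize}
The theorems hold in the smooth and in the analytic category. The examples of non-existence are analytic and admit no smooth product.

\section{Nijenhuis operators with a maximal unity}

An operator field $L$ on $\M^n$ is \emph{Nijenhuis} if
$$
\mathcal N_L(X,Y)=[LX,LY]+L^2[X,Y]-L[LX,Y]-L[X,LY]=0,
$$
or equivalently $\Lie_{LX}L=L\Lie_XL$. The \emph{type} of an eigenvalue is the list $k_1\ge\dots\ge k_r$ of the sizes of its Jordan blocks. We put $k_2=0$ if $r=1$. The \emph{Segre characteristic} records the types of the real eigenvalues and of the complex conjugate pairs. A point is \emph{algebraically generic} if the Segre characteristic is constant near it, and \emph{singular} otherwise. Algebraically generic points form an open dense set.

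We call a unity $e$ \emph{maximal} if, at every point and for every polynomial $f$, the equality $f(L)e=0$ implies $f(L)=0$. If $L$ is $\gl$-regular, that is, $r=1$ for all eigenvalues, maximal means cyclic. Here are two examples that are not $\gl$-regular. Both are checked by evaluating $\mathcal N_L$ on coordinate fields.
\begin{itemize}
\item Let $\M$ be a finite-dimensional associative algebra with unit. At $x\in\M$ put
\begin{equation}\label{algebra}
LY=Yx,\qquad e=1 .
\end{equation}
Since $f(L)e=f(x)$, the unity is maximal.
\item On $\mathbb R^5$ with coordinates $(\lambda,q_1,q_2,p_1,p_2)$ put
\begin{equation}\label{five}
L=\lambda\Id+\sum_{i=1}^2\partial_{p_i}\otimes(dq_i-p_i\,d\lambda),\qquad e=\partial_\lambda .
\end{equation}
The type is $(2,2,1)$ everywhere, and $e$ is maximal where $(p_1,p_2)\ne0$.
\end{itemize}

We use two known reductions. If the characteristic polynomial of $L(\p)$ is a product of two coprime factors, then near $\p$ the pair $(L,e)$ is the corresponding direct product of Nijenhuis operators with a unity \cite[Theorem 2.1]{ak}. If $L$ has no real eigenvalues, let $J$ act as $\pm i$ on the generalised eigenspaces with $\pm\operatorname{Im}\lambda>0$. Then $J$ is a complex structure and $L$ is a holomorphic Nijenhuis operator \cite[Section 3.3]{bkm1}. The flow of $e$ takes $L$ to $L+s\Id$, so it preserves $J$, and $e$ is holomorphic too. Both reductions respect maximality.

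Accordingly we work over $\K=\mathbb R$, or holomorphically over $\K=\mathbb C$. A germ $(L,e)$ at $\p$ is \emph{primary} if $L$ has a single eigenvalue $\lambda\in\K$ of constant type and $\lambda(\p)=0$. Near an algebraically generic point every pair is a product of primary germs shifted by constants. For a primary germ put $N=L-\lambda\Id$. Taking traces in \eqref{unity} and in $\Lie_{LX}L=L\Lie_XL$ gives
\begin{equation}\label{lambda}
e(\lambda)=1,\qquad \Lie_eN=0,\qquad (LX)(\lambda)=\lambda X(\lambda).
\end{equation}

\begin{Proposition}\label{dense}
Every unity is maximal on an open dense set.
\end{Proposition}

Let $\cO$ and $\fX$ denote the germs of functions and of vector fields at $\p$. Our main tools are the $\cO$-modules
$$
\cD=L\fX,\qquad Q=\fX/\cD .
$$
Since $\mathcal N_L=0$, the module $\cD$ is closed under the Lie bracket.

\begin{Proposition}\label{frame}
For a primary germ of type $(k_1,\dots,k_r)$ there are coordinates $(y_1,\dots,y_r,v_1,\dots,v_{n-r})$, a function $z(y)$ equal to $\lambda$ up to a nonvanishing factor, and a frame $Y_1,\dots,Y_r$ on the $y$-space such that
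\begin{equation}\label{D}
\cD=\langle\partial_{v_1},\dots,\partial_{v_{n-r}},\,z^{k_1}Y_1,\dots,z^{k_r}Y_r\rangle,
\qquad Q=\bigoplus_i\big(\cO/(z^{k_i})\big)Y_i .
\end{equation}
\end{Proposition}

By the Leibniz rule, a module of the form \eqref{D} is closed under the bracket exactly when
\begin{equation}\label{closed}
z^{k_i+k_j}[Y_i,Y_j]\in\cD\quad\text{for all }i,j .
\end{equation}
Conversely, one can prescribe $\cD$.

\begin{Proposition}\label{real}
Let $D_1,\dots,D_r$ be analytic vector fields on $(\K^r,0)$ which vanish at $0$ and generate a module closed under the bracket. Let $D(y)$ be the matrix with columns $D_i$, and let $\xi\in\K^r$ satisfy $\det D(t\xi)\not\equiv0$. Then there is an analytic germ of a Nijenhuis operator with a unity, in coordinates $(y,v)$, such that $\cD=\langle\partial_v,D_1,\dots,D_r\rangle$ and
$$
\big(T_0\M,L(0),e(0)\big)\cong\big(\K\{t\}^r/D(t\xi)\K\{t\}^r,\ t,\ -\xi\big).
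$$
Suppose in addition that $D_i=z^{k_i}Y_i$, where $k_1\ge\dots\ge k_r\ge1$, the $Y_i$ form a frame and $z(0)=0$. If $dz(\xi)\ne0$ and $\xi$ has a nonzero $Y_1$-component at $0$, then the germ is primary of type $(k_1,\dots,k_r)$ and its unity is maximal.
\end{Proposition}

In the last situation we call the germ a \emph{model} for $(z,Y_1,\dots,Y_r)$. Taking $Y_i=\partial_{y_i}$ and $z=y_1$ shows that every type occurs.

\section{Applications to $F$-manifolds}

As in \cite{ak}, an \emph{$F$-manifold} $(\M,\circ,e,E)$ carries a commutative associative product $\circ$ on $T\M$ with unit $e$ and a vector field $E$ such that
\begin{align}
\Lie_{X\circ Y}(\circ)&=X\circ\Lie_Y(\circ)+Y\circ\Lie_X(\circ),\label{HM}\\
\Lie_E(\circ)&=\circ .\label{Euler}
\end{align}
An \emph{$F$-structure for} $(L,e)$ is a product $\circ$ such that $(\M,\circ,e,E)$, with $E=Le$, is an $F$-manifold and $E\circ{}=L$. In that case $f(L)X=(f(L)e)\circ X$, so maximality of $e$ is necessary. Our main result says when it is sufficient.

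\begin{Theorem}\label{main}
Fix a Segre characteristic $\Sigma$. Consider the germs of Nijenhuis operators with a maximal unity whose Segre characteristic is $\Sigma$ at every point.
\begin{enumerate}
\item All of them have an $F$-structure if and only if every type in $\Sigma$ satisfies
\begin{equation}\label{good}
k_1\ge2k_2\qquad\text{or}\qquad k_2=k_3=\dots=k_r .
\end{equation}
\item All of them have exactly one $F$-structure if and only if every type in $\Sigma$ has $r=1$ or $k_1=1$.
\end{enumerate}
\end{Theorem}

Condition \eqref{good} holds, in particular, whenever $r\le2$. Under its first alternative there is a preferred product. At each point put $\nu(t)=\prod_\lambda(t-\lambda)^{k_2(\lambda)}$, where $\lambda$ runs over the distinct complex eigenvalues.

\begin{Theorem}\label{global}
Let $L$ be a Nijenhuis operator with a maximal unity on $\M$ whose minimal polynomial has constant degree. Suppose that $k_1\ge2k_2$ for every eigenvalue at every algebraically generic point. Then there is exactly one $F$-structure on the whole of $\M$ satisfying
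\begin{equation}\label{canon}
\Ker\nu(L)\circ\Ker\nu(L)=0
\end{equation}
at the algebraically generic points.
\end{Theorem}

For a cyclic unity $\nu=1$ and \eqref{canon} is empty, so we recover the theorem of \cite{ak}.

\begin{Theorem}\label{dim}
If $n\le4$, every Nijenhuis operator with a unity on $\M^n$ has an $F$-structure near each point of an open dense set.

For every $n\ge5$ there is a primary germ with a maximal unity which has no $F$-structure on any nonempty open set. Such germs also exist with any prescribed $k_1,k_2$ satisfying $2\le k_2\le k_1<2k_2$. The pair \eqref{five} has no $F$-structure on any nonempty open set.
\end{Theorem}

Cyclicity is an open condition, so the local form of the theorem of \cite{ak} needs the Segre characteristic at one point only. There is just one more type with this property.

\begin{Theorem}\label{point}
Fix a Segre characteristic $\Sigma$. Consider the germs at $\p$ of Nijenhuis operators with a maximal unity such that $L(\p)$ has Segre characteristic $\Sigma$. All of them have an $F$-structure if and only if every type in $\Sigma$ is of the form $(k)$ or $(1,1)$.
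\end{Theorem}

\begin{Remark}
The non-existence proofs for Theorems \ref{main} and \ref{dim} do not depend on the choice of the unity. Those operators are therefore not of the form $E\circ{}$ for any $F$-manifold. Note also that Theorem \ref{main} concerns existence near every point. For existence on a dense set, Theorem \ref{dim} shows that the bound $k_1\ge2k_2$ is still sharp, but we do not list all the types in that case.
\end{Remark}

\section{Proof of Propositions \ref{dense}, \ref{frame} and \ref{real}}

\subsection{Proposition \ref{dense}}
It suffices to treat a primary germ. From \eqref{lambda} we get $\Lie_{\lambda X}L=\lambda\Lie_XL+NX\otimes d\lambda$, hence $\Lie_{NX}L=N\Lie_XL-NX\otimes d\lambda$. By induction,
$$
\Lie_{N^ke}L=N^k-k\,N^ke\otimes d\lambda .
$$
If $N^{k_1-1}e$ vanished on an open set, so would $N^{k_1-1}$. Thus $N^{k_1-1}e\ne0$ on an open dense set, and there $e$ is maximal. \qed

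\subsection{Proposition \ref{frame}}
We begin with the standard splitting of a singular foliation (see \cite{as}). If $\cD$ contains a field that is nonzero at $\p$, write it as $\partial_v$ and choose the other generators $D_j$ without $\partial_v$-component. Then $\partial_vD_j=\sum_l c_j^lD_l$. Solving this linear ODE shows that the $D_j$ can be replaced by their restrictions to $v=0$, extended independently of $v$. These restrictions again generate a module closed under the bracket.

Since $L(\p)$ has rank $n-r$, repeating the step gives coordinates $(y,v)$ with $\cD=\langle\partial_{v_1},\dots,\partial_{v_{n-r}},\cD'\rangle$. Here $\cD'$ consists of vector fields in $y$ which vanish at the origin. Primes will denote objects on the $y$-space.

The ranks of the powers of $N$ are constant, so $N$ has a Jordan frame. In this frame one sees that $Q\cong\bigoplus\cO/(\lambda^{k_i})$. With $z=\lambda|_{v=0}$ we obtain
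$$
\fX'/\cD'=Q/(v_1,\dots,v_{n-r})Q\cong\bigoplus_i\cO'/(z^{k_i}).
$$
Lift the generators of the summands to $Y_i\in\fX'$. They form a frame because $\cD'$ vanishes at the origin, and $\cD'=\langle z^{k_i}Y_i\rangle$. Finally, $\partial_{v_j}\lambda\in(\lambda)$ by \eqref{lambda}. Integrating these equations shows that $\lambda$ is $z$ times a nonvanishing function. \qed

\subsection{Proposition \ref{real}}
We imitate the Kodaira--Spencer construction of $F$-manifolds from unfoldings \cite{h}, using deformations of a curve relative to a divisor in the spirit of Damon \cite{damon}.

Let $w_1(t),\dots,w_n(t)$ represent a basis of $\K\{t\}^r/D(t\xi)\K\{t\}^r$. For $s\in\M=(\K^n,0)$ put
$$
\Phi(s,t)=t\xi+\sum_\alpha s_\alpha w_\alpha(t),\qquad
\widehat Q=\K\{s,t\}^r/D(\Phi)\K\{s,t\}^r .
$$
By the preparation theorem the $w_\alpha$ generate $\widehat Q$ over $\K\{s\}$. They are a basis. Indeed, suppose that $\sum f_\alpha(s)w_\alpha=D(\Phi)g(s,t)$ with $(f,g)\ne0$, and let $(\bar f,\bar g)$ be the part of lowest degree in $s$. Then $\sum\bar f_\alpha w_\alpha=D(t\xi)\bar g$. This forces $\bar f=0$ and then $\bar g=0$, a contradiction.

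For a vector field $V$ in $(s,t)$, let $\kappa(V)\in\widehat Q$ be the class of $V(\Phi)$. We have shown that $\kappa$ maps the module $\fX$ of vector fields on $\M$ bijectively onto $\widehat Q$. Define $L$ and $e\in\fX$ by
$$
\kappa(LX)=t\,\kappa(X),\qquad\kappa(e+\partial_t)=0 .
$$
The kernel of $\kappa$ is closed under the bracket: if $V(\Phi)=\sum f_iD_i(\Phi)$ and $W(\Phi)=\sum g_iD_i(\Phi)$, then
$$
[V,W](\Phi)=\sum_i(Vg_i-Wf_i)D_i(\Phi)+\sum_{i,j}f_ig_j[D_i,D_j](\Phi).
$$
The kernel contains $e+\partial_t$, and it contains $(L-t)V$ for every $V$ without $\partial_t$-component. So for $X,Y\in\fX$ it contains
$$
\mathcal N_L(X,Y)=\mathcal N_{L-t}(X,Y),\qquad
(\Lie_eL)X-X=[e+\partial_t,(L-t)X]-(L-t)[e,X].
$$
Both fields lie in $\fX$, so both vanish. Setting $s=0$ gives the description of $L(0)$ and $e(0)$.

Since $D(0)=0$, the vectors $w_\alpha(0)$ span $\K^r$. Hence $y=\Phi(s,0)$ is part of a coordinate system $(y,v)$. The isomorphism $\fX/L\fX\cong\widehat Q/t\widehat Q=\cO^r/D(y)\cO^r$ is induced by $X\mapsto X(y)$, which gives the formula for $\cD$.

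In the special case, $z(\Phi)$ is a unit times $t-\lambda(s)$ by the implicit function theorem. Hence $\widehat Q\cong\bigoplus\K\{s,t\}/(t-\lambda(s))^{k_i}$, and the germ is primary of the stated type. The condition on $\xi$ gives $N^{k_1-1}e\ne0$ at the origin, and therefore near it. \qed

\begin{Remark}\label{fibres}
The support of the complexification of $\widehat Q$ is finite over the $s$-space. Its direct image is therefore coherent, and $\kappa$ remains an isomorphism near $s=0$. Thus, for small $s$ and $\gamma=\Phi(s,\cdot)$, the complexified tangent space at $s$ is the direct sum of the cokernels of $D(\gamma(t))$ at the small zeros of its determinant. On it $L$ acts as $t$, and $e=-\dot\gamma$.

For example, the fields $y_2^2y_3^2\partial_{y_1}$, $y_2\partial_{y_2}$, $y_3\partial_{y_3}$ with $\xi=(1,1,1)$ give a singular point covered by Theorem \ref{global}. There two eigenvalues of type $(2,1)$ merge into one of type $(4,1,1)$.
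\end{Remark}

\section{Proof of Theorem \ref{main}}

\subsection{Reduction to one eigenvalue}\label{reduction}
The arguments with idempotents below go back to Hertling's decomposition theorem \cite{h}. Let $\varepsilon$ be a vector field on an $F$-manifold with $\varepsilon\circ\varepsilon=\varepsilon$. Then $e-2\varepsilon$ has square $e$. Putting $X=Y=\varepsilon$ in \eqref{HM} and evaluating \eqref{Euler} on $(\varepsilon,\varepsilon)$, we get
\begin{equation}\label{idem}
\Lie_\varepsilon(\circ)=0,\qquad[\varepsilon,E]=\varepsilon .
\end{equation}
In particular $\Lie_e(\circ)=0$, so adding a constant to $L$ does not change the set of $F$-structures.

\begin{Lemma}\label{split}
\begin{enumerate}
\item The $F$-structures for a product $(L_1,e_1)\times(L_2,e_2)$ with disjoint spectra are the products of $F$-structures for the factors.
\item If $L$ has no real eigenvalues, its real $F$-structures are the same as its holomorphic $F$-structures with respect to $J$.
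\item For an $F$-structure on a primary germ, all the algebras $T_\q\M$ are local.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. The projectors onto the factors are pointwise polynomials in $L$. So they are the multiplications by $e_1$ and $e_2$, and these are orthogonal idempotents. For $X$ tangent to the second factor, \eqref{HM} and \eqref{idem} give $\Lie_X(\circ)=e_2\circ\Lie_X(\circ)$. Thus the structure functions of the first factor do not depend on the coordinates of the second, and vice versa. The identities \eqref{HM} and \eqref{Euler} then split.

2. In the same way $J=j\circ{}$ with $j\circ j=-e$, so $\circ$ is complex bilinear. By \eqref{HM}, $\Lie_j(\circ)=0$ and $\Lie_{JX}(\circ)=J\Lie_X(\circ)$. These are the Cauchy--Riemann equations for the structure functions. The identities \eqref{HM} and \eqref{Euler} are tensorial, so for a holomorphic product they can be tested on holomorphic fields.

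3. A finite-dimensional commutative algebra that is not local has an idempotent different from $0$ and $e$. By the implicit function theorem, such an idempotent in $T_\q\M$ extends to an idempotent field $\varepsilon$. The projector $P=\varepsilon\circ{}$ commutes with $L$, and \eqref{idem} gives $\Lie_\varepsilon L=P$ and $\Lie_\varepsilon P=0$. So the flow of $\varepsilon$ takes $L$ to $L+sP$, which has two eigenvalues. This is a contradiction.
\end{proof}

It is now enough to prove Theorem \ref{main} for primary germs over $\K$. A counterexample of one type is completed to any $\Sigma$ containing that type by taking a product with models of the other types and shifting the eigenvalues apart. The holomorphic factors are shifted into the upper half-plane.

\subsection{Products on the module $Q$}
Let $\cP=\bigoplus\cP_k$ be the symmetric algebra of $\fX$ over $\cO$. It carries the Poisson bracket with $\{X,Y\}=[X,Y]$ and $\{X,f\}=X(f)$. We write its multiplication by juxtaposition.

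By a \emph{product} $*$ on $Q$ we mean a structure of a commutative associative $\cO$-algebra with unit. It defines a homomorphism $\mu:\cP\to Q$, $X_1\cdots X_k\mapsto X_1*\dots*X_k$, and a homogeneous ideal
$$
I=\bigoplus_{k\ge1}\Ker(\mu|_{\cP_k}).
$$
Let $U$ represent the unit. Then $I$ is generated by $\cD$ and the quadrics $XY-U(X*Y)$, where $X,Y$ run through generators of $Q$ and $X*Y$ is any representative. Indeed, these relations reduce each element of $\cP_k$ to the form $U^{k-1}X$.

We call $*$ \emph{involutive} if $\{I,I\}\subset I$. This can be checked on generators. If $W$ is invertible, then $X*Y*W^{-1}$ is a product with unit $W$ and with the same ideal $I$. We refer to this as \emph{changing the unit}. By Nakayama's lemma, $W$ is invertible as soon as its value in the fibre of $Q$ at $\p$ is.

The next lemma is a homogeneous version, including the Euler field, of the criterion of Hertling, Manin and Teleman \cite[Theorem 2.5]{hmt}.

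\begin{Lemma}\label{crit}
For a primary germ, passing to the quotient $Q$ is a bijection between $F$-structures and involutive products with unit $e$.
\end{Lemma}

\begin{proof}
Let $\fX_0$ be the Lie algebra of fields commuting with $e$. Take coordinates in which $\lambda$ is the first coordinate and $e=\partial_\lambda$. Write $X=\sum_{j<n}\lambda^jX_j+\lambda^nX'$ with $X_j\in\fX_0$, and put $\rho(X)=\sum_j(-N)^jX_j$. Since $L=\lambda+N$ and $N^n=0$, we have $\rho(LX)=0$ and $X-\rho(X)\in\cD$. Hence
\begin{equation}\label{sum}
\fX=\fX_0\oplus\cD,
\end{equation}
and $\lambda$ acts on $Q\cong\fX_0$ as $-N$.

A product on $Q$ with unit $e$ thus gives a product on $\fX_0$, bilinear over $N$ and over the first integrals of $e$. Extend it $\cO$-bilinearly to $\fX$. This identifies products on $Q$ with unit $e$ with commutative associative products $\circ$ on $T\M$ having unit $e$ and satisfying $\Lie_e(\circ)=0$ and $(Le)\circ{}=L$. Every $F$-structure is of this kind.

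For $X,Y,Z,W\in\fX_0$ put $G_{XY}=XY-e(X\circ Y)$. The Leibniz rule and $[e,LZ]=Z$ give, in $Q$,
\begin{align*}
\mu\{G_{XY},G_{ZW}\}&=\big(\Lie_{X\circ Y}(\circ)-X\circ\Lie_Y(\circ)-Y\circ\Lie_X(\circ)\big)(Z,W),\\
\mu\{LZ,G_{XY}\}&=Z\circ X\circ Y-\Lie_{LZ}(\circ)(X,Y).
\end{align*}
For an $F$-structure the first right-hand side is zero, and the second equals $-L\Lie_Z(\circ)(X,Y)\in\cD$. As $[\cD,\cD]\subset\cD$, the product is involutive.

Conversely, let the product be involutive. The first right-hand side lies in $\fX_0$. So does the second for $Z=e$, because $[e,Le]=e$. By \eqref{sum} they vanish as vector fields, which gives \eqref{HM} and \eqref{Euler}.
\end{proof}

\subsection{Existence under condition \eqref{good}}\label{exist}
Take the frame of Proposition \ref{frame}. If $k_1=k_2$, then \eqref{good} says that all $k_i$ are equal. In that case any frame on the $y$-space satisfies \eqref{D}, and we choose $y_1=z$ and $Y_i=\partial_{y_i}$.

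Define a product on $Q$ with unit $Y_1$ by
\begin{equation}\label{zero}
Y_i*Y_j=0,\qquad i,j\ge2 .
\end{equation}
Its ideal is generated by $\cD$ and the monomials $Y_iY_j$ with $i,j\ge2$. The bracket of two such monomials lies in $I$, since each of its terms retains two factors with indices at least $2$. The fields $\partial_v$ commute with the monomials. It remains to consider
$$
\{z^{k_l}Y_l,Y_iY_j\}=Y_i[z^{k_l}Y_l,Y_j]+Y_j[z^{k_l}Y_l,Y_i].
$$
This lies in $I$ provided that, for all $j\ge2$, the $Y_1$-component of $[z^{k_l}Y_l,Y_j]$ is divisible by $z^{k_2}$. If $\gamma_{lj}$ is the $Y_1$-component of $[Y_l,Y_j]$, the component in question is
$$
z^{k_l}\gamma_{lj}-\delta_{l1}k_1z^{k_1-1}Y_j(z).
$$
The second term is divisible by $z^{k_2}$ if $k_1>k_2$, and vanishes by our choice of frame if $k_1=k_2$. The first term is divisible by $z^{k_l}$, which suffices if $k_2=\dots=k_r$. By \eqref{closed} it is also divisible by $z^{k_1-k_j}$, which suffices if $k_1\ge2k_2$. So the product is involutive.

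Write $e=\sum e^iY_i$ in $Q$. We claim that $e^1(\p)\ne0$. If $k_1=k_2$, this holds because $e^1=e(z)$. Let $k_1>k_2$, and write $e^1=g+\lambda h$ with $e(g)=0$. Then
$$
(-N)^{k_1-1}e=\rho(\lambda^{k_1-1}e)=g\,\rho(\lambda^{k_1-1}Y_1).
$$
By maximality the left-hand side is nonzero at $\p$, so $g(\p)\ne0$, as claimed.

Thus $e$ is invertible. Changing the unit to $e$ and applying Lemma \ref{crit}, we obtain an $F$-structure.

\medskip
If \eqref{good} fails, then $k_1<2k_2$ and $k_r<k_2$. We write $a=k_1$, $b=k_2$, $c=k_r$ and distinguish two cases.

\subsection{Non-existence for $c<b=a$}\label{first}
Take a model with $Y_i=\partial_{y_i}$ and $z=y_r$, and suppose that it has an $F$-structure. The field $z^ae$ lies in $\cD$, and $[z^ae,X]=-az^{a-1}X(z)e$ in $Q$. By Lemma \ref{crit}, $\mu\{z^ae,XY-e(X\circ Y)\}=0$. That is,
$$
z^{a-1}\big(X(z)Y+Y(z)X-e(z)\,X\circ Y-(X\circ Y)(z)\,e\big)=0\quad\text{in }Q .
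$$
Take $X=Y_r$. Then $X(z)=1$, while $z^{a-1}X=0$ in $Q$. So $z^{a-1}Y$ is a multiple of $z^{a-1}e$ for every $Y$. But $z^{a-1}Q$ is a free $\cO/(z)$-module of rank at least two, a contradiction.

\subsection{Non-existence for $c<b<a<2b$}\label{second}
Write $x=y_1$, $u=y_2$, $w=y_r$ and $\sigma=b-c-1\ge0$. Put
$$
z=u-w^2,\qquad Y_2=\partial_u+\Big(\int_0^w(u-s^2)^\sigma ds\Big)\partial_x,\qquad Y_i=\partial_{y_i}\quad(i\ne2).
$$
The only nonzero bracket is $[Y_r,Y_2]=z^\sigma Y_1$. Since $b+c+\sigma=2b-1\ge a$, condition \eqref{closed} holds. Take a model, and suppose that it has an $F$-structure. We shall find a function that vanishes on the parabolic cylinder $z=0$, although its derivative has a nonzero integral along a chord.

\emph{Step 1: the function $\tau$.} For a product on $Q$ write $Y_i*Y_j=\sum_lC_{ij}^lY_l$. The function $C_{ij}^l$ is defined modulo $z^{k_l}$. Since $z^{k_i}Y_i=0$,
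\begin{equation}\label{div}
C_{ij}^l\in(z^{k_l-k_i})\quad\text{if }k_l>k_i .
\end{equation}
At a point $\q$ with $z=0$, the fibre $T_\q\M/\operatorname{Im}L(\q)$ has basis $Y_1,\dots,Y_r$. By \eqref{div} the subspaces $F_k=\operatorname{span}\{Y_i:k_i\le k\}$ are ideals in it. For the product induced by the $F$-structure, the fibre is a local algebra by Lemma \ref{split}. The ideal $F_b$ has codimension one, so it is the maximal ideal and consists of nilpotent elements.

In particular $Y_1$ is invertible. We change the unit to $Y_1$, and from now on $*$ is the resulting involutive product. Put
$$
S=\{i:k_i=b\},\qquad\tau=\sum_{j\in S}C_{2j}^j .
$$
On $z=0$ this is the trace of the nilpotent operator $Y_2*{}$ on $F_b/F_{b-1}$. Hence
\begin{equation}\label{tau}
\tau|_{z=0}=0 .
\end{equation}

\emph{Step 2: a derivation.} The operator $\nabla=[z^cY_r,\cdot\,]$ acts on $Q$ by
$$
\nabla Y_2=z^{b-1}Y_1-cz^{c-1}Y_r,\qquad\nabla Y_r=2cwz^{c-1}Y_r,\qquad\nabla Y_i=0\quad(i\ne2,r).
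$$
As $\nabla Y_1=0$, the identity $\mu\{z^cY_r,XY-Y_1(X*Y)\}=0$ says that $\nabla$ is a derivation of $*$. No $\nabla Y_i$ has a component with index in $S$. So for $l\in S$
\begin{equation}\label{der}
z^c\,\partial_wC_{ij}^l\equiv\big(\nabla Y_i*Y_j+Y_i*\nabla Y_j\big)^l\pmod{z^b},
\end{equation}
where the superscript denotes the $Y_l$-component.

By \eqref{div}, $C_{rj}^l=z^{b-c}g_j^l$ for $l\in S$. Apply \eqref{der} with $i=r$, first for $j=r$ and then for $j\in S$. After division by $z^{b-1}$ we obtain, on $z=0$,
$$
-2(b-c)w\,g_r^l=4cw\,g_r^l,\qquad
-2(b-c)w\,g_j^l=2cw\,g_j^l-c\,\delta_{j2}\,g_r^l .
$$
The set $w\ne0$ is dense in $z=0$. So the first equation gives $g_r^l=0$ on $z=0$, and then the second gives $g_j^l=0$ on $z=0$ for all $j,l\in S$.

\emph{Step 3: the contradiction.} Now apply \eqref{der} with $i=2$ and $l=j\in S$:
$$
z^c\,\partial_wC_{2j}^j\equiv(1+\delta_{j2})\,z^{b-1}(1-cg_j^j)\equiv(1+\delta_{j2})\,z^{b-1}\pmod{z^b}.
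$$
Summing over $j$, we find $\partial_w\tau=z^\sigma(|S|+1+zh)$ for some $h\in\cO$. Integrate over the real segment $u=\epsilon^2$, $|w|\le\epsilon$, with the other coordinates zero. Its ends lie on $z=0$, so \eqref{tau} yields
$$
0=\int_{-\epsilon}^{\epsilon}(\epsilon^2-w^2)^\sigma\big(|S|+1+O(\epsilon^2)\big)\,dw .
$$
This is false for small $\epsilon>0$. Part 1 of the theorem is proved.

\subsection{Uniqueness}
Types with $r=1$ or $k_1=1$ satisfy \eqref{good}. If $r=1$, the unity is cyclic and $L^je\circ X=L^jX$ determines the product. If $k_1=1$, then $E=\lambda e$, and \eqref{Euler} reads
$$
X\circ Y=X(\lambda)Y+Y(\lambda)X-(X\circ Y)(\lambda)\,e .
$$
Applying $d\lambda$ gives $(X\circ Y)(\lambda)=X(\lambda)Y(\lambda)$, so the product is again determined.

Now let $r\ge2$ and $k_1\ge2$. Take a model with $Y_i=\partial_{y_i}$ and $z=y_1$. Put $W=zY_2$ if $k_2\ge2$, and $W=z^{k_1-1}Y_1$ if $k_2=1$. For a constant $\eta$, modify \eqref{zero} by setting $Y_2*Y_2=\eta W$. The result is well defined and associative, since $z^{k_2}W=0$ and $W*Y_j=0$ for $j\ge3$.

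Among the generators of the ideal, $Y_2^2$ is replaced by $G=Y_2^2-\eta Y_1W$. The fields $\partial_v$ and $Y_i$, $i\ge2$, commute with all generators. So only the brackets $\{z^{k_l}Y_l,G\}$ need checking. As $Y_1W$ is divisible by $z$, such a bracket is divisible by $z^{k_l}Y_l$ if $l\ge2$, and lies in $z^{k_1}\cP_2\subset I$ if $l=1$. Thus the product is involutive.

The element $e$ is invertible, since its $Y_1$-component is nonzero and $W$ vanishes at the origin. Since $W\ne0$ in $Q$, different $\eta$ give different ideals. By Lemma \ref{crit} this germ has infinitely many $F$-structures. \qed

\section{Proof of Theorem \ref{global}}

First we check that the $F$-structure of Section \ref{exist} satisfies \eqref{canon} when $k_1\ge2k_2$. The bundle $\Ker N^{k_2}$ is spanned by fields from $\fX_0$. Under \eqref{sum} they correspond to the elements of $Q$ annihilated by $z^{k_2}$, that is, to $\langle z^{k_1-k_2}Y_1,Y_2,\dots,Y_r\rangle$. This submodule has square zero for \eqref{zero}, because $k_1-k_2\ge k_2$, and changing the unit preserves this. By Lemma \ref{split}, an $F$-structure satisfying \eqref{canon} exists near every algebraically generic point.

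Now let $\p$ be any point, and let $d$ be the degree of the minimal polynomial. By maximality the fields $e,\dots,L^{d-1}e$ are independent. They span an $L$-invariant subbundle $C$. Near $\p$ choose a $1$-form $\omega$ with $\omega(L^je)=\delta_{j,d-1}$ for $j<d$, and put
$$
H=\bigcap_{j<d}\Ker\big((L^*)^j\omega\big).
$$
The matrix $\omega(L^{i+j}e)$, $0\le i,j<d$, is invertible, so $H$ is a subbundle complementary to $C$. It is $L$-invariant, since $L^d$ is a combination of lower powers. Define
\begin{equation}\label{explicit}
L^je\circ X=X\circ L^je=L^jX,\qquad H\circ H=0 .
\end{equation}
At each point this is the square-zero extension of the algebra $\mathbb R[L]\cong C$ by the module $H$. So it is a commutative associative product with unit $e$ and $(Le)\circ{}=L$.

At an algebraically generic point, $L|_C$ accounts for one largest Jordan block of each eigenvalue. Therefore $H\subset\Ker\nu(L)$ there, and every $F$-structure satisfying \eqref{canon} agrees with \eqref{explicit}. By the first paragraph, \eqref{explicit} satisfies \eqref{HM} and \eqref{Euler} on a dense set, hence everywhere. By the same density it does not depend on $\omega$. The local products therefore glue, and the result is unique. \qed

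\section{Proof of Theorem \ref{dim}}

A type violating \eqref{good} has $r\ge3$ and $k_2\ge2$, so $\sum k_i\ge5$. The statement for $n\le4$ thus follows from Proposition \ref{dense} and Theorem \ref{main}.

The flow of $e$ changes $L$ by a constant, and moves any point near the origin to the hypersurface $z=0$. To exclude $F$-structures on all open sets, it is therefore enough to exclude their germs at all points of $z=0$.

The argument of Section \ref{first} works at every such point. This settles the types $(2,2,1,\dots,1)$, hence all $n\ge5$, and the types $(b,b,1)$ with $b\ge2$. It also applies to \eqref{five}. Indeed, in the coordinates $y_i=q_i-\lambda p_i$, $z=\lambda$, $v_i=p_i$ we have
$$
L\partial_{q_i}=\partial_{v_i},\qquad L\partial_{p_i}=z\partial_{v_i}-z^2\partial_{y_i},\qquad L\partial_\lambda=z\partial_z-\sum_iv_i\partial_{v_i},
$$
so that $\cD=\langle\partial_v,z^2\partial_{y_1},z^2\partial_{y_2},z\partial_z\rangle$.

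For $2\le b<a<2b$, take a model of type $(a,b,b-1,1)$ with $y=(x,u,w,z)$ and
$$
Y_1=\partial_x,\qquad Y_2=\partial_u+w\partial_x,\qquad Y_3=\partial_w,\qquad Y_4=\partial_z .
$$
Condition \eqref{closed} holds since $2b-1\ge a$. Suppose that there is an $F$-structure near a point of $z=0$. Step 1 of Section \ref{second} applies unchanged. It gives an involutive product with unit $Y_1$ for which $\tau=C_{22}^2$ vanishes on $z=0$.

As in Step 2, $\nabla=[z^{b-1}Y_3,\cdot\,]$ is a derivation. We have $\nabla Y_2=z^{b-1}Y_1$, and no $\nabla Y_i$ has a $Y_2$-component. The $Y_2$-component of the identity $\nabla(Y_2*Y_2)=2z^{b-1}Y_2$ then gives $\partial_w\tau=2$ on $z=0$. This is impossible, since $\partial_w$ is tangent to $z=0$. \qed

\section{Proof of Theorem \ref{point}}

As in Section \ref{reduction}, we may assume that $L(\p)$ is nilpotent over $\K$. For type $(k)$ the unity is cyclic near $\p$, and Theorem \ref{global} applies. Three cases remain.

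\subsection{Type $(1,1)$}
Take coordinates with $x=\frac12\tr L$ and $e=\partial_x$. Then
$$
L=\begin{pmatrix}x+\alpha&\beta\\ \gamma&x-\alpha\end{pmatrix},\qquad
\mathcal N_L(\partial_x,\partial_y)=\big((\beta\gamma+\alpha^2)'-2\beta\big)\partial_x+2\alpha\,\partial_y,
$$
where $\alpha,\beta,\gamma$ are functions of $y$ vanishing at $0$. So $\alpha=0$ and $(\beta\gamma)'=2\beta$.

Consider the product with unit $\partial_x$ and $\partial_y\circ\partial_y=g(y)\partial_x$. It satisfies \eqref{HM}: the corresponding tensor vanishes when one argument is $e$, and it is skew in its two pairs of arguments. The conditions $E\circ{}=L$ and \eqref{Euler} become
$$
\gamma g=\beta,\qquad\gamma g'+2\gamma'g=2g .
$$
Where $\gamma\ne0$, the function $g=\beta/\gamma$ satisfies both. If $\gamma'(0)\ne0$, it extends across $y=0$. If $\gamma'(0)=0$ in the analytic or holomorphic category, comparing orders in $(\beta\gamma)'=2\beta$ gives $\beta=0$, and we take $g=0$.

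In the smooth category with $\gamma'(0)=0$, we treat each side of $y=0$ separately. Along a trajectory of $\gamma\partial_y$ with time $s$, the function $\varphi=\beta\gamma$ is a constant times $\exp(2s)$. Being bounded, it vanishes between any two zeros of $\gamma$. If $\varphi$ vanishes near $0$ on the given side, so does $\beta=\varphi'/2$, and we put $g=0$ there.

Otherwise $\gamma\ne0$ and $\varphi\ne0$ for small $y$ on that side, and $s\to-\infty$ as $y\to0$. For every $m$ we have
$$
\frac d{ds}\log|\varphi/\gamma^m|=2-m\gamma'\longrightarrow2,
$$
so $\varphi/\gamma^m\to0$. Each derivative of $g=\varphi/\gamma^2$ is a smooth multiple of some $\varphi/\gamma^m$. Hence $g$ is flat at $0$, and the two sides join smoothly.

\subsection{Types $(1,\dots,1)$ with $r\ge3$}
Take \eqref{algebra} for a noncommutative algebra of dimension $r$, for instance the direct sum of the upper triangular $2\times2$ matrices and $\K^{r-3}$. Then $L(0)=0$ and $E=x$. An $F$-structure would satisfy $x\circ_xY=Yx$, where $\circ_x$ is the product at $x$. Replace $x$ by $sx$, divide by $s$ and let $s\to0$. We get $x\circ_0Y=Yx$, which contradicts noncommutativity.

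\subsection{Types with $r\ge2$ and $k_1\ge2$}
Write $x=y_1$, $y=y_2$, $a=k_1$, $b=k_2$. Apply Proposition \ref{real} to $\xi=(1,\dots,1)$ and
$$
D_1=y^{a-1}(y-x^2)\partial_y,\qquad D_2=x^{b-1}(x\partial_x+2y\partial_y),\qquad D_i=y_i^{k_i}\partial_{y_i}\quad(i\ge3).
$$
The only nonzero bracket is $[D_2,D_1]=(2a-2)x^{b-1}D_1$. Along $t\xi$ we have $D_1=t^a(1-t)\partial_y$ and $D_2=t^b(\partial_x+2\partial_y)$, so $L(0)$ has the required type. Away from the origin of the $(x,y)$-plane, $D_1$ and $D_2$ are dependent exactly on the curves
\begin{equation}\label{curves}
x=0,\qquad y=0,\qquad y=x^2,
\end{equation}
and there they span the tangent line.

The unity is maximal. By Remark \ref{fibres}, it suffices to check that $\dot\gamma$ has the same annihilator as the whole cokernel in each of the blocks $(D_1,D_2),D_3,\dots,D_r$. Since $\dot\gamma$ is close to $\xi$, it generates the cokernel of $D_i$ for $i\ge3$. It also generates that of $(D_1,D_2)$ at a nonzero point of \eqref{curves}. Where $\gamma$ passes through $x=y=0$, say at $t_0$, the fields $D_1/(t-t_0)^a$ and $D_2/(t-t_0)^b$ form a frame close to $\partial_y$, $\partial_x+2\partial_y$. Both components of $\dot\gamma$ in this frame are nonzero, as required.

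Suppose that there is an $F$-structure. Wherever $\operatorname{Im}L$ is a hyperplane $\Ker\theta$, it is an ideal of codimension one, so that
$$
\Psi(\theta):=\theta(\partial_x)^2-\theta(e)\,\theta(\partial_x\circ\partial_x)=0 .
$$
This applies to the conormals of \eqref{curves} at points with $(x,y)\ne0$ and $y_3,\dots,y_r\ne0$. By continuity it also holds on the $(x,y)$-plane, where all other coordinates vanish. On that plane write $\Psi(\alpha\,dx+\beta\,dy)=A\alpha^2+B\alpha\beta+C\beta^2$. The three curves give
$$
A(0,y)=0,\qquad C(x,0)=0,\qquad(4x^2A-2xB+C)|_{y=x^2}=0 .
$$
The second equation implies $C(x,x^2)=O(x^2)$, and then the third implies $B(0,0)=0$. So $A$, $B$ and $C$ all vanish at the origin. But $\theta=dx-dy$ annihilates $e(0)$, and hence $\Psi(\theta)=1$ there. This contradiction completes the proof. \qed

\end{document}
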